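# Monotonicity alone characterizes quasi-arithmetic operator means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molnár characterized quasi-arithmetic means of two positive definite operators as the symmetric idempotent maps that are order automorphisms in each variable. We show that plain monotonicity suffices, in any number of variables. Without symmetry one obtains exactly the weighted means. The result holds in a unital C\*-algebra if and only if the algebra has no nonzero commutative ideal, which answers a question of Molnár. It is a special case of a sharp two-sided inequality on arbitrary operator intervals. On the positive definite cone, this inequality places every monotone idempotent map between a weighted harmonic mean and the corresponding arithmetic mean. We also prove stability with the optimal constant.

## 1. Introduction

Throughout, $\mathcal A$ is a unital C\*-algebra and $n\ge2$. Ideals are closed and two-sided, and real numbers are identified with multiples of the unit. For an open interval $J=(\alpha,\beta)$, $-\infty\le\alpha<\beta\le\infty$, let $\mathcal A_J$ be the set of self-adjoint elements with spectrum in $J$. Put $\mathcal A_{sa}=\mathcal A_{\mathbb R}$ and $\mathcal A^{++}=\mathcal A_{(0,\infty)}$. We write $a<b$ if $b-a\in\mathcal A^{++}$.

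### Known results

Molnár [9, Theorem 1] proved the following.

> Let $\mathcal A=B(\mathcal H)$ with $\dim\mathcal H\ge2$, and let $\varphi:(0,\infty)\to\mathbb R$ be continuous, strictly monotone and surjective. Suppose that $M:\mathcal A^{++}\times\mathcal A^{++}\to\mathcal A^{++}$ satisfies:
>
> (i) $M(a,a)=a$;
>
> (ii) $M(a,b)=M(b,a)$;
>
> (iii) for each $b$, the map $M(\cdot,b)$ is a bijection of $\mathcal A^{++}$, and $\varphi(a)\le\varphi(a')\iff\varphi(M(a,b))\le\varphi(M(a',b))$.
>
> Then $M(a,b)=\varphi^{-1}\big((\varphi(a)+\varphi(b))/2\big)$.

At the end of [9] he asks whether this remains true in all noncommutative C\*-algebras, or in large classes of them.

His proof rests on the fact that order automorphisms of $B(\mathcal H)_{sa}$ are affine [8]. Mori [10] extended that fact to von Neumann algebras without a type $\mathrm I_1$ summand. El Khatiri [2] recently extended it to C\*-algebras whose regular monotone completion has no such summand. These theorems concern bijections that preserve order in both directions, and they do not apply to maps that are merely increasing. (A different problem from [9], on weak associativity, was solved in [3].)

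For the usual order on the positive cone, Kubo and Ando [7] showed that each of their symmetric means lies between the harmonic and arithmetic means. Their axioms include the transformer inequality and a continuity condition. For maps that are defined in all dimensions and respect direct sums and unitary conjugations, monotonicity is known to imply concavity [12]. In the axiomatic theory of multivariate means, the harmonic and arithmetic bounds appear as a separate property or hypothesis; see [1] and [5, Remark 3.8].

### New results

A **monotone mean** on $\mathcal A_J$ is a map $M:\mathcal A_J^n\to\mathcal A_{sa}$ that is

* *idempotent*: $M(a,\dots,a)=a$, and
* *increasing*: $M(\mathbf a)\le M(\mathbf b)$ whenever $a_i\le b_i$ for all $i$.

No continuity, homogeneity or invariance is assumed. If $c,d\in\mathcal A_J$ and $c\le a_i\le d$ for all $i$, then $c\le M(\mathbf a)\le d$. In particular, $M$ takes values in $\mathcal A_J$.

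A **central weight** is a tuple $z=(z_1,\dots,z_n)$ of positive central elements with sum $1$. It defines the monotone means

$$
H^z_\gamma(\mathbf a)=\gamma+\Big(\sum_i z_i(a_i-\gamma)^{-1}\Big)^{-1}\quad(\gamma\in\mathbb R\setminus J),\qquad H^z_{\pm\infty}(\mathbf a)=\sum_i z_ia_i .
$$

**Theorem A.** *Fix $n\ge2$ and $J=(\alpha,\beta)$. The following are equivalent.*

*(a) $\mathcal A$ has no nonzero commutative ideal.*

*(b) For every monotone mean $M$ on $\mathcal A_J$ there is a central weight $z$ such that*

$$
H^z_\alpha(\mathbf a)\le M(\mathbf a)\le H^z_\beta(\mathbf a)\qquad(\mathbf a\in\mathcal A_J^n).\tag{1}
$$

*The weight is unique, and $z_i=1/n$ if $M$ is symmetric. In particular, under (a), every monotone mean on $\mathcal A_{sa}$ has the form*

$$
M(\mathbf a)=\sum_i z_ia_i,\tag{2}
$$

*and every monotone mean on $\mathcal A^{++}$ satisfies*

$$
\Big(\sum_i z_ia_i^{-1}\Big)^{-1}\le M(\mathbf a)\le\sum_i z_ia_i.\tag{3}
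$$

Both bounds in (1) are optimal, since they are monotone means themselves.

Condition (a) holds for every algebra without one-dimensional representations, such as $B(\mathcal H)$ with $\dim\mathcal H\ge2$. It also holds for some algebras that have one, such as the unitization of the compact operators on $\ell^2$. It fails for $\mathbb C\oplus M_2(\mathbb C)$.

**Corollary B.** *Let $\varphi:(0,\infty)\to\mathbb R$ be continuous and strictly monotone, and write $a\preceq b$ if $\varphi(a)\le\varphi(b)$.*

1. *If $\varphi$ is surjective and $\mathcal A$ satisfies (a), then the idempotent $\preceq$-increasing maps $(\mathcal A^{++})^n\to\mathcal A^{++}$ are exactly the maps $\varphi^{-1}\big(\sum_i z_i\varphi(a_i)\big)$, where $z$ is a central weight.*
2. *The map $\varphi^{-1}\big(\frac1n\sum_i\varphi(a_i)\big)$ is the only symmetric idempotent $\preceq$-increasing map if and only if $\varphi$ is surjective and $\mathcal A$ satisfies (a).*
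3. *For surjective $\varphi$, Molnár's theorem with its original hypotheses (i)–(iii) holds in $\mathcal A$ if and only if $\mathcal A$ satisfies (a).*

Thus, already for $B(\mathcal H)$, one can delete injectivity, surjectivity and the implication "$\Leftarrow$" from (iii). For example, the Log-Euclidean mean is the only symmetric idempotent map that is increasing for the chaotic order $\log a\le\log b$. Part 3 answers Molnár's question for Theorem 1 and Corollary 2 of [9].

Idempotence can be relaxed as well. For $\varepsilon\ge0$, call an increasing map $M:\mathcal A_J^n\to\mathcal A_{sa}$ an **$\varepsilon$-mean** if $\|M(a,\dots,a)-a\|\le\varepsilon$ for all $a$.

**Theorem C.** *Suppose that $\mathcal A$ satisfies (a) and that $M$ is an $\varepsilon$-mean on $\mathcal A_{sa}$. Then there is a unique central weight $z$ such that*

$$
\Big\|M(\mathbf a)-\sum_i z_ia_i\Big\|\le\varepsilon\qquad(\mathbf a\in\mathcal A_{sa}^n).
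$$

Taking equal arguments shows that the bound $\varepsilon$ cannot be improved.

We first treat $2\times2$ matrices and then transfer the result by Kadison's transitivity theorem. No structure theorem for order automorphisms is needed. Two ingredients are borrowed. The use of rank-one order intervals is familiar from [8, 10]. The following Schur complement fact is the standard device for deriving concavity from operator monotonicity [4].

**(S)** If $D$ is Hermitian on a finite-dimensional space $K\oplus K'$ and its compression to $K$ is positive definite, then $D+RP_{K'}\ge0$ for all large $R$. Here $P_{K'}$ is the orthogonal projection onto $K'$.

## 2. Hermitian $2\times2$ matrices

Let $V$ be the space of Hermitian $2\times2$ matrices and $V^{++}$ its positive definite cone. Let $\Omega$ denote either of these two sets; both are upward closed. By (S), if $A\in V$ and $s>A_{11}$, then $A\le\operatorname{diag}(s,R)$ for all large $R$.

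For $s\in\mathbb R^n$ and $C,P\in V$, write $C+sP$ for the tuple $(C+s_iP)_i$. Similarly, $C+\mathbf X=(C+X_i)_i$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and put $\mathbf 1=(1,\dots,1)$.

**Lemma 1.** *Let $M$ be an $\varepsilon$-mean on $\Omega$. Suppose that $B_i=\operatorname{diag}(s_i,t_i)\in\Omega$ in some orthonormal basis. Then, for every $h>0$,*

$$
hM(\mathbf B)_{11}+M(\mathbf B)_{22}\le\max_i(hs_i+t_i)+\varepsilon(h+1).
$$

*Proof.* Let $\zeta$ be a unit vector, let $E$ be the projection onto $\mathbb C\zeta$, and let $m>\max_i\langle B_i\zeta,\zeta\rangle$. By (S), the matrix $C=mE+R(1-E)$ dominates every $B_i$ when $R$ is large. Then $C\in\Omega$ and $M(\mathbf B)\le C+\varepsilon$. Letting $m$ decrease gives

$$
\langle M(\mathbf B)\zeta,\zeta\rangle\le\max_i\langle B_i\zeta,\zeta\rangle+\varepsilon .
$$

Apply this to the two vectors $\zeta=(\sqrt h,\pm1)/\sqrt{h+1}$ and average. ∎

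**Lemma 2.** *Let $M$ be a monotone mean on $\Omega$, and let $P$ be a rank-one projection. If $C+sP\in\Omega^n$, then*

$$
M(C+sP)=C+g_P(C,s)P
$$

*for a real number $g_P(C,s)\in[\min_i s_i,\max_i s_i]$. Moreover, $g_P(C,s)\le g_P(C',s)$ whenever $C<C'$.*

*Proof.* The matrix $M(C+sP)-C$ lies between $(\min_i s_i)P$ and $(\max_i s_i)P$. A positive matrix dominated by a multiple of $P$ is itself a multiple of $P$. This proves the first claim.

Let $u$ be a vector outside the range of $P$. Monotonicity gives

$$
uu^*+\big(g_P(C+uu^*,s)-g_P(C,s)\big)P\ge0 .
$$

A nonzero vector $\zeta\perp u$ satisfies $P\zeta\neq0$. Testing on $\zeta$ gives $g_P(C+uu^*,s)\ge g_P(C,s)$.

Now let $D=C'-C>0$. Choose an orthonormal basis $f_1,f_2$ such that neither of the vectors $u_j=D^{1/2}f_j$ lies in the range of $P$. Then $D=u_1u_1^*+u_2u_2^*$, and we apply the preceding inequality twice. ∎

**Proposition 3.** *Every monotone mean $M$ on $V$ has the form $M(\mathbf A)=\sum_i w_iA_i$ for a probability vector $w$.*

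*Proof.* Fix a rank-one projection $P$ and put $Q=1-P$. Use a basis in which $P=\operatorname{diag}(1,0)$.

*Step 1: $g_P(C,s)$ does not depend on $C$.* Fix $s\in\mathbb R^n$ and put $r=\max_i|s_i|$. For $t\in\mathbb R$, let $B_i=t+s_iP-s_iQ$. Each $B_i$ has trace $2t$. Apply Lemma 1 with $h=1$ to $M$ at $\mathbf B$, and to the monotone mean $\mathbf A\mapsto-M(-\mathbf A)$ at $-\mathbf B$. This gives

$$
M(\mathbf B)_{11}+M(\mathbf B)_{22}=2t.\tag{4}
$$

We also have

$$
(t-rQ)+s_iP\le B_i\le(t+rQ)+s_iP,
$$

$$
(t-rP)-s_iQ\le B_i\le(t+rP)-s_iQ.
$$

Apply $M$ to both lines. Take the $(1,1)$ entry in the first and the $(2,2)$ entry in the second, and add. By (4),

$$
g_P(t-rQ,s)+g_Q(t-rP,-s)\le0\le g_P(t+rQ,s)+g_Q(t+rP,-s).\tag{5}
$$

Let $C,C'\in V$ be arbitrary. For large positive $t$, Lemma 2 and the left inequality in (5) give $g_P(C,s)+g_Q(C',-s)\le0$. For large negative $t$, Lemma 2 and the right inequality give the reverse. Hence $g_P(C,s)=-g_Q(C',-s)$ for all $C,C'$. We may therefore write $g_P(s)$ for $g_P(C,s)$.

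*Step 2: $M$ acts separately on each diagonal entry.* Let $\mathbf A\in V^n$, $s_i=\operatorname{tr}(A_iP)$ and $\delta>0$. By (S), the matrix $C=\delta P+RQ$ satisfies

$$
-C+s_iP\le A_i\le C+s_iP
$$

for all $i$ when $R$ is large. Apply $M$, take $(1,1)$ entries, and let $\delta\to0$. We obtain

$$
\operatorname{tr}(M(\mathbf A)P)=g_P\big(\operatorname{tr}(A_1P),\dots,\operatorname{tr}(A_nP)\big).\tag{6}
$$

This holds for every rank-one projection $P$.

*Step 3: linearity.* Let $P'$ be a rank-one projection that does not commute with $P$, and put $Q'=1-P'$. The matrices $P,Q,P'$ are linearly independent. So, given $s,t,u\in\mathbb R^n$, we can choose $A_i\in V$ with

$$
\operatorname{tr}(A_iP)=s_i,\qquad\operatorname{tr}(A_iQ)=t_i,\qquad\operatorname{tr}(A_iP')=u_i .
$$

Computing $\operatorname{tr}M(\mathbf A)$ in two ways by (6) gives

$$
g_P(s)+g_Q(t)=g_{P'}(u)+g_{Q'}(s+t-u).
$$

All four functions vanish at $0$. Taking $t=0$ and $u=s$ gives $g_P=g_{P'}$. For any two rank-one projections there is a third that commutes with neither, so all the functions $g_P$ equal a single function $g$.

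Taking $u=0$ now shows that $g$ is additive. Since $\min_i s_i\le g(s)\le\max_i s_i$, it follows that $g(s)=\sum_i w_is_i$ for a probability vector $w$. Equation (6) completes the proof. ∎

## 3. Positive definite $2\times2$ matrices

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Every bounded sequence in $V$ has a limit along $\mathcal U$, and these limits preserve the order.

**Proposition 4.** *For every monotone mean $M$ on $V^{++}$ there is a probability vector $w$ such that $M(\mathbf A)\le\sum_i w_iA_i$ for all $\mathbf A$.*

*Proof. Step 1: the weights.* For $C\in V^{++}$ and $\mathbf X\in V^n$, put

$$
L_C(\mathbf X)=\lim_{k\to\mathcal U}k\big(M(C+\mathbf X/k)-C\big).
$$

For large $k$ the terms are defined and have norm at most $\max_i\|X_i\|$. The map $L_C$ is a monotone mean on all of $V$. By Proposition 3,

$$
L_C(\mathbf X)=\sum_i w_i(C)X_i
$$

for a probability vector $w(C)$.

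For a rank-one projection $P$, we have $w_i(C)=\lim_{k\to\mathcal U}k\,g_P(C,e_i/k)$. If $C<C'$, Lemma 2 therefore gives $w_i(C)\le w_i(C')$ for every $i$. Both vectors have sum $1$, so they are equal. Any two matrices have a common strict upper bound. Hence $w(C)=w$ is independent of $C$.

*Step 2: the inequality.* Fix $\mathbf A\in(V^{++})^n$, an orthonormal basis, and numbers $s_i>(A_i)_{11}$. Choose $R>1$ such that $A_i\le\operatorname{diag}(s_i,R-1)$ for all $i$. For $k\ge\max_i s_i$, put

$$
B_i=\operatorname{diag}(s_i,R-s_i/k),\qquad C=\operatorname{diag}(\min_i s_i,R),\qquad X_i=\operatorname{diag}(0,-s_i).
$$

Then $B_i\ge A_i$ and $B_i\ge C+X_i/k>0$. Lemma 1 with $h=1/k$ gives $k^{-1}M(\mathbf B)_{11}+M(\mathbf B)_{22}\le R$. Consequently

$$
M(\mathbf A)_{11}\le M(\mathbf B)_{11}\le k\big(R-M(\mathbf B)_{22}\big)\le-k\big(M(C+\mathbf X/k)-C\big)_{22}.
$$

Neither $C$ nor $\mathbf X$ depends on $k$. Passing to the limit along $\mathcal U$ gives

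$$
M(\mathbf A)_{11}\le-L_C(\mathbf X)_{22}=\sum_i w_is_i .
$$

Let $s_i\downarrow(A_i)_{11}$. The first basis vector was an arbitrary unit vector, so the proposition follows. ∎

## 4. Transfer to C\*-algebras

We use Kadison's transitivity theorem ([6]; see [11, Theorem 5.2.2]) in the following form. If $\pi$ is an irreducible representation of $\mathcal A$ on $\mathcal H$, and $T$ is a Hermitian operator on a finite-dimensional subspace $F\subseteq\mathcal H$, then there is $q\in\mathcal A_{sa}$ with $\pi(q)\xi=T\xi$ for all $\xi\in F$.

Let $\Pi$ be a set of representatives of the irreducible representations of $\mathcal A$ of dimension at least $2$. In Lemmas 5 and 6, fix $\pi\in\Pi$ and a two-dimensional subspace $K$ of its Hilbert space. Identify $B(K)_{sa}$ with $V$, and define the positive unital linear map

$$
\rho:\mathcal A_{sa}\to V,\qquad\rho(a)=P_K\pi(a)|_K .
$$

**Lemma 5.** *Let $a_1,\dots,a_m\in\mathcal A_{sa}$ and $X\in V$ satisfy $\rho(a_j)<X$ for all $j$. Then there is $c\in\mathcal A_{sa}$ with $\rho(c)=X$ and $c\ge a_j$ for all $j$.*

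*Proof.* By transitivity, choose $x\in\mathcal A_{sa}$ with $\rho(x)=X$. Fix $j$, and put $d=x-a_j$ and $F=K+\pi(d)K$. By (S), the operator

$$
T=P_F\pi(d)|_F+RP_{F\ominus K}
$$

on $F$ is positive when $R$ is large. It agrees with $\pi(d)$ on $K$.

Choose $q\in\mathcal A_{sa}$ with $\pi(q)|_F=T^{1/2}$, and put $y_j=d-q^2$. Then $\pi(y_j)$ vanishes on $K$, and hence so does $\pi(|y_j|)$. Also

$$
x-a_j+|y_j|=q^2+y_j+|y_j|\ge0 .
$$

The element $c=x+\sum_j|y_j|$ has the required properties. ∎

**Lemma 6.** *Let $(J,\Omega)$ be $(\mathbb R,V)$ or $((0,\infty),V^{++})$. For every $\varepsilon$-mean $M$ on $\mathcal A_J$ there is an $\varepsilon$-mean $N$ on $\Omega$ such that*

$$
\rho(M(\mathbf a))\le N\big(\rho(a_1)+\delta,\dots,\rho(a_n)+\delta\big)\qquad(\mathbf a\in\mathcal A_J^n,\ \delta>0).
$$

*Proof.* For $X\in\Omega$, let $D(X)=\{a\in\mathcal A_J:\rho(a)<X\}$. This set contains a scalar, so it is nonempty. Given $a,a'\in D(X)$ and any sufficiently small $\delta>0$, Lemma 5 provides $c\ge a,a'$ with $\rho(c)=X-\delta$. Since $\mathcal A_J$ is upward closed, $c\in D(X)$. Thus $D(X)$ is upward directed, and $X-\delta\in\rho(D(X))$ for all small $\delta>0$.

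For $\mathbf X\in\Omega^n$, the set

$$
S(\mathbf X)=\{\rho(M(\mathbf a)):a_i\in D(X_i)\text{ for all }i\}
$$

is therefore nonempty and upward directed.

Suppose that $Y\ge X_i$ for all $i$. For $a_i\in D(X_i)$, Lemma 5 gives $c\ge a_1,\dots,a_n$ with $\rho(c)=Y$. Then $M(\mathbf a)\le c+\varepsilon$. So $Y+\varepsilon$ is an upper bound of $S(\mathbf X)$.

An increasing net of Hermitian matrices that is bounded above converges to its least upper bound. We can thus define $N(\mathbf X)=\sup S(\mathbf X)$. The map $N$ is increasing and satisfies the displayed inequality by construction.

Taking $Y=X$ gives $N(X,\dots,X)\le X+\varepsilon$. Taking all $a_i$ equal to an element $c\in D(X)$ with $\rho(c)=X-\delta$ gives $N(X,\dots,X)\ge X-\delta-\varepsilon$ for all small $\delta>0$. Hence $N$ is an $\varepsilon$-mean. ∎

The next result holds in every unital C\*-algebra.

**Proposition 7.** *Let $M$ be a monotone mean on $\mathcal A^{++}$, and let $\pi\in\Pi$. There is a probability vector $w^\pi$ such that, for all $\mathbf a$,*

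$$
\Big(\sum_i w_i^\pi\,\pi(a_i)^{-1}\Big)^{-1}\le\pi(M(\mathbf a))\le\sum_i w_i^\pi\,\pi(a_i).\tag{7}
$$

*Proof.* Fix $K$ and $\rho$ as above. Apply Lemma 6 with $\varepsilon=0$, then Proposition 4, and let $\delta\to0$. Do this for $M$ and for the monotone mean $\mathbf a\mapsto M(a_1^{-1},\dots,a_n^{-1})^{-1}$. We obtain probability vectors $w^K$ and $v^K$ with

$$
\rho(M(\mathbf a))\le\sum_i w_i^K\rho(a_i),\qquad\rho\big(M(\mathbf a)^{-1}\big)\le\sum_i v_i^K\rho(a_i^{-1}).\tag{8}
$$

For a unit vector $\xi\in K$ and a scalar tuple $t\in(0,\infty)^n$, put $f_\xi(t)=\langle\pi(M(t))\xi,\xi\rangle$. The Cauchy–Schwarz inequality gives $\langle T\xi,\xi\rangle\langle T^{-1}\xi,\xi\rangle\ge1$ for $T>0$. Hence (8) implies

$$
\Big(\sum_i v_i^K/t_i\Big)^{-1}\le f_\xi(t)\le\sum_i w_i^Kt_i .
$$

The outer functions are smooth and agree at $t=\mathbf 1$, so their gradients agree there. Thus $f_\xi$ is differentiable at $\mathbf 1$, and

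$$
v^K=w^K=\nabla f_\xi(\mathbf 1).
$$

Any two unit vectors lie in a common two-dimensional subspace, so this vector is independent of $\xi$ and $K$. Call it $w^\pi$. As $K$ is arbitrary, (8) holds with $\pi$ in place of $\rho$. This is (7). ∎

## 5. Proofs of Theorem A and Corollary B

### Uniqueness of the weight

For $c\in\mathcal A_J$, expanding the inverses shows that $H^z_\gamma(c+\mathbf x)=c+\sum_i z_ix_i+O(\max_i\|x_i\|^2)$. Thus (1) implies

$$
M(c+x_1,\dots,c+x_n)=c+\sum_i z_ix_i+O\big(\max_i\|x_i\|^2\big).\tag{9}
$$

In particular, for every scalar $c\in J$,

$$
z_i=\frac{d}{dt}\Big|_{t=0}M(c\mathbf 1+te_i).\tag{10}
$$

So $z$ is unique, and $z_i=1/n$ if $M$ is symmetric.

### (a) implies (b)

The ideal $\bigcap_{\pi\in\Pi}\ker\pi$ is commutative, because every irreducible representation of $\mathcal A$ annihilates the commutators of its elements. By (a), this ideal is zero. Hence $\bigoplus_{\pi\in\Pi}\pi$ is faithful, so norms, inequalities and centrality can all be tested in the representations $\pi\in\Pi$.

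*The case $J=(0,\infty)$.* For $h>0$, put $z_i(h)=(M(\mathbf 1+he_i)-1)/h$. By (7),

$$
\frac{w_i^\pi}{1+h}\le\frac{w_i^\pi}{1+h-hw_i^\pi}\le\pi(z_i(h))\le w_i^\pi .
$$

Thus $\|\pi(z_i(h))-w_i^\pi\|\le h$ for every $\pi\in\Pi$, and so $\|z_i(h)-z_i(h')\|\le h+h'$. Therefore $z_i(h)$ converges in norm, as $h\downarrow0$, to an element $z_i$ with $\pi(z_i)=w_i^\pi$ for all $\pi\in\Pi$. These elements form a central weight, and (7) becomes (3).

*The case $J\neq\mathbb R$.* Define $\theta:J\to(0,\infty)$ by

$$
\theta(t)=\begin{cases}t-\alpha,&\beta=\infty,\\ (\beta-t)^{-1},&\alpha=-\infty,\\ (t-\alpha)/(\beta-t),&\alpha,\beta\text{ finite}.\end{cases}
$$

In the last case,

$$
\theta(t)=\frac{\beta-\alpha}{\beta-t}-1,\qquad\frac1{\theta(t)}=\frac{\beta-\alpha}{t-\alpha}-1 .
$$

Inversion reverses the order on $\mathcal A^{++}$, so in each case $a\mapsto\theta(a)$ is an order isomorphism of $\mathcal A_J$ onto $\mathcal A^{++}$. Transport $M$ by this isomorphism and apply (3). This gives a central weight $z$ with

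$$
\theta(M(\mathbf a))\le\sum_i z_i\theta(a_i),\qquad\theta(M(\mathbf a))^{-1}\le\sum_i z_i\theta(a_i)^{-1}.
$$

By the formulas for $\theta$ and $1/\theta$, the first inequality is equivalent to $M\le H^z_\beta$, and the second to $M\ge H^z_\alpha$.

*The case $J=\mathbb R$.* For $r>0$, apply the preceding case to the restrictions of $M$ to $\mathcal A_{(-r,\infty)}$ and $\mathcal A_{(-\infty,r)}$. By (10) with $c=0$, all these restrictions have the same weight $z$. Given $\mathbf a$, take $r>\max_i\|a_i\|$. The first restriction gives $M(\mathbf a)\le\sum_i z_ia_i$, and the second gives the reverse inequality.

### (b) implies (a)

Suppose that $\mathcal I$ is a nonzero commutative ideal. Choose $d\in\mathcal I$ with $0\le d\le1$ and $d\ne0$. An irreducible representation that does not vanish on $\mathcal I$ restricts to an irreducible representation of $\mathcal I$, and is therefore one-dimensional. So $d$ is scalar in every irreducible representation, and hence is central. Define

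$$
m(a,b)=\frac{a+b}2+\frac{d\,|a-b|}4\qquad(a,b\in\mathcal A_{sa}).\tag{11}
$$

This map is symmetric and idempotent.

Let $\pi$ be irreducible. If $\pi(d)=0$, then $\pi(m(a,b))=(\pi(a)+\pi(b))/2$. Otherwise $\pi$ is a character, and $\pi(m(a,b))$ is a strictly increasing function of the real number $\pi(a)$, with slopes $\frac12\pm\frac14\pi(d)$. Irreducible representations determine the order, so

$$
a\le a'\iff m(a,b)\le m(a',b).\tag{12}
$$

It follows that

$$
M_d(\mathbf a)=\binom n2^{-1}\sum_{i<j}m(a_i,a_j)
$$

is a symmetric monotone mean on every $\mathcal A_J$. For $c\in J$ and small $t$,

$$
M_d(c\mathbf 1+te_1)=c+\frac tn+\frac{|t|}{2n}\,d .
$$

This is not differentiable at $t=0$. By (10), $M_d$ satisfies (1) for no central weight. This completes the proof of Theorem A. ∎

### Proof of Corollary B

Put $J=\varphi((0,\infty))$. The map $a\mapsto\varphi(a)$ is an order isomorphism of $(\mathcal A^{++},\preceq)$ onto $(\mathcal A_J,\le)$. It identifies idempotent $\preceq$-increasing maps with monotone means on $\mathcal A_J$. Theorem A therefore gives part 1 and the "if" statements of parts 2 and 3.

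If $J\ne\mathbb R$, choose a real $\gamma\notin J$. With equal weights, $H^z_\gamma$ is a symmetric monotone mean that differs from the arithmetic mean already on scalars. If (a) fails, $M_d$ is another such mean. This proves part 2.

For the "only if" statement of part 3, suppose that (a) fails, and consider the map $m$ in (11). It is symmetric and idempotent, satisfies (12), and is not the arithmetic mean. It remains to check that $m(\cdot,b)$ is surjective. Given $y\in\mathcal A_{sa}$ with positive and negative parts $y_\pm$, put

$$
x=\Big(\frac12+\frac d4\Big)^{-1}y_+-\Big(\frac12-\frac d4\Big)^{-1}y_- .
$$

Since $d$ is central, this is the decomposition of $x$ into its positive and negative parts. Hence $m(b+x,b)=b+y$. So the map $\varphi^{-1}(m(\varphi(a),\varphi(b)))$ satisfies (i)–(iii) but not the conclusion of Molnár's theorem. ∎

## 6. Proof of Theorem C

*Step 1: an upper bound on $V$.* Let $N$ be an $\varepsilon$-mean on $V$. Since $\|N(k\mathbf X)\|\le k\max_i\|X_i\|+\varepsilon$, the limit

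$$
L(\mathbf X)=\lim_{k\to\mathcal U}N(k\mathbf X)/k
$$

exists, and it is a monotone mean on $V$. By Proposition 3, $L(\mathbf X)=\sum_i w_iX_i$ for a probability vector $w$.

Fix $\mathbf A\in V^n$, an orthonormal basis, numbers $s_i>(A_i)_{11}$, and $c>\max_i s_i$. Put

$$
B_i=\operatorname{diag}\big(s_i,k(c-s_i)\big),\qquad X_i=\operatorname{diag}(-1,c-s_i).
$$

For large $k$ we have $B_i\ge A_i$ and $B_i\ge kX_i$. Lemma 1 with $h=k$ gives

$$
kN(\mathbf B)_{11}+N(\mathbf B)_{22}\le kc+\varepsilon(k+1).
$$

Therefore

$$
N(\mathbf A)_{11}\le c+\varepsilon(1+1/k)-N(k\mathbf X)_{22}/k .
$$

Along $\mathcal U$, the right side tends to $\sum_i w_is_i+\varepsilon$. Letting $s_i\downarrow(A_i)_{11}$ and varying the basis, we obtain $N(\mathbf A)\le\sum_i w_iA_i+\varepsilon$.

*Step 2: transfer.* Fix $\pi\in\Pi$, $K$ and $\rho$ as in Section 4. Apply Lemma 6 and Step 1 to $M$ and to $\mathbf a\mapsto-M(-\mathbf a)$. This gives probability vectors $w^K$ and $v^K$ with

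$$
\sum_i v_i^K\rho(a_i)-\varepsilon\le\rho(M(\mathbf a))\le\sum_i w_i^K\rho(a_i)+\varepsilon .
$$

Taking $\mathbf a=\pm ke_i$ and letting $k\to\infty$ shows that, for every unit vector $\xi\in K$,

$$
v_i^K=w_i^K=\lim_{k\to\infty}\langle\pi(M(ke_i))\xi,\xi\rangle/k .
$$

As in Proposition 7, this vector is independent of $K$. Call it $w^\pi$. Then

$$
\Big\|\pi(M(\mathbf a))-\sum_i w_i^\pi\pi(a_i)\Big\|\le\varepsilon\qquad(\pi\in\Pi).\tag{13}
$$

In particular, $\|\pi(M(ke_i)/k)-w_i^\pi\|\le\varepsilon/k$ for all $\pi\in\Pi$. By (a), the direct sum of these representations is faithful. So $z_i=\lim_kM(ke_i)/k$ exists in norm, and $\pi(z_i)=w_i^\pi$ for all $\pi\in\Pi$. Thus $z$ is a central weight, and (13) gives the required estimate. Any weight satisfying the estimate is given by the same limit, which proves uniqueness. ∎

## 7. A consequence for means on the positive cone

Monotone means on $\mathcal A^{++}$ can be very irregular. For any upward closed set $U\subseteq(\mathcal A^{++})^n$, the map that equals the arithmetic mean on $U$ and the harmonic mean off $U$ is a monotone mean. It need not be continuous, homogeneous or unitarily invariant.

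Nevertheless, if $\mathcal A$ satisfies (a), then (9) shows that every monotone mean is Fréchet differentiable at each point of the diagonal. Substituting $a_i^p=1+p\log a_i+O(p^2)$ into (9) and taking logarithms gives the Lie–Trotter formula

$$
\lim_{p\to0}M(a_1^p,\dots,a_n^p)^{1/p}=\exp\Big(\sum_i z_i\log a_i\Big)
$$

in norm. This formula was known for means assumed to satisfy the bounds (3); see [5]. By Theorem A, it holds for every increasing idempotent map.
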